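\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{setting}{Setting}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\med}{\operatorname{med}}
\allowdisplaybreaks

\begin{document}

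\title{Sharp thresholds and rates in the relative perturbation theory of empirical covariance operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jirak and Wahl proved that an empirical spectral projector is consistent if the relative rank is $o(\sqrt n)$ and the Karhunen--Lo\`eve coefficients have bounded moments of order $p\geq4$. We determine the exact range of this invariance principle. For every $p>2$, every sequence of spectra and every choice of simple eigenvalues, we give a necessary and sufficient condition for consistency, together with the exact worst-case rate of convergence. For $p>4$ the condition is strictly weaker than the relative rank condition. For Anderson's central limit theorem, in contrast, we show that the relative rank condition is necessary. The main tools are a one-sided version of the relative perturbation expansions and a weighted operator norm bound without logarithmic factors.
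\end{abstract}

\tableofcontents

\section{Introduction}

Principal component analysis estimates the eigenvalues $\lambda_j$ and spectral projectors $P_j$ of a covariance operator $\Sigma$ by those of the empirical covariance operator $\hat\Sigma$ of $n$ observations. For a fixed distribution with enough moments and a simple eigenvalue, one has
\begin{equation}\label{EqCons}
\|\hat P_j-P_j\|_2\xrightarrow{\P}0
\end{equation}
and Anderson's central limit theorem \cite{And,DPR}
\begin{equation}\label{EqCLT}
\sqrt{\frac{n}{\Var(\eta_j^2)}}\,\frac{\hat\lambda_j-\lambda_j}{\lambda_j}\xrightarrow{d}\mathcal N(0,1),
\end{equation}
where $\eta_j$ is the $j$-th Karhunen--Lo\`eve coefficient. Both statements can fail when $\Sigma$ and $j$ vary with $n$, as in the spiked covariance model \cite{BBP,Paul}.

Jirak and Wahl \cite{JW23} found a sufficient condition that involves only the spectrum. With $g_j$ the $j$-th spectral gap, they introduced the relative rank
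\[
\rr=\frac{\lambda_j}{g_j}+\sum_{k\neq j}a_k,\qquad a_k=\frac{\lambda_k}{|\lambda_j-\lambda_k|}.
\]
Their invariance principle states that if $\rr=o(\sqrt n)$, then \eqref{EqCons} holds whenever the moments $\E|\eta_k|^p$ are uniformly bounded for some $p\geq4$. The dependence between the $\eta_k$ is arbitrary. Under an additional condition on the decay of the eigenvalues, they also obtain a rate in \eqref{EqCons} and, for $p>4$, the limit theorem \eqref{EqCLT}. They prove a converse for $j=1$ in dimension $o(\sqrt n)$, and partial converses for $j>1$. In their counterexample, only the moments of order at most four stay bounded.

We determine exactly when the invariance principle holds. Let $\rr^<$ and $\rr^>$ be the sums of the $a_k$ over $k<j$ and $k>j$, and let $\ww^<$ and $\ww^>$ be the suprema of $|k-j|^{2/(p-2)}a_k$ over the same ranges. For $p>4$, we show that \eqref{EqCons} holds for all distributions with bounded $p$-th moments if and only if
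\begin{equation}\label{EqIntro}
\rr=o(n^{1-2/p})\qquad\text{and}\qquad \frac{\lambda_j}{g_j}\,\rr+\ww^<\rr^<+\ww^>\rr^>=o(n).
\end{equation}
For $2<p\leq4$, the first condition alone is necessary and sufficient. There is no restriction on $j$, on the dimension or on the shape of the spectrum. Thus $\sqrt n$ is the true barrier for consistency only when $p=4$. We also find the worst-case order of $\|\hat P_j-P_j\|_2$ in the whole range of consistency, and we characterise when the linear perturbation term dominates. Finally, we show that for $p>4$ the limit theorem \eqref{EqCLT} holds for all non-degenerate distributions of this class if and only if $\rr=o(\sqrt n)$.

Earlier improvements of the condition $\rr=o(\sqrt n)$ assume more about the distribution. Building on the weighting arguments of \cite{MR,RW,JW20}, Wahl \cite{W19} established perturbation series under a bound on the perturbation weighted by the reduced resolvent. For sub-Gaussian vectors this leads to the condition $(\lambda_j/g_j)\rr\leq cn$. The same product appears in \cite{JW24} when certain mixed fourth moments vanish. It appears with a factor $\log n$ in the work of Stankewitz and Wahl \cite{SW}, who assume almost sure bounds on the coefficients and allow multiple eigenvalues. Jirak, Minsker, Shen and Wahl \cite{JMSW} treat heavy tails under an $L^p$--$L^2$ equivalence for all linear forms. Dinh, Le and Ho \cite{DLH} use a Schur complement to obtain matching bounds for the leading eigenvector, in a model with eight-wise independent sub-Gaussian coordinates and a leading block of bounded size. None of these hypotheses follows from a bound on $\E|\eta_k|^p$. The quantities $\ww^<$ and $\ww^>$ in \eqref{EqIntro} measure the cost of dropping them.

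Our proofs use several known ideas. The perturbation bound combines the weighting of \cite{W19} with a Schur complement and with the observation that off-diagonal blocks cannot close a spectral gap. The latter is familiar from the $\tan2\Theta$ theorem \cite{DK} and from quasi-definite matrices \cite{Van}. The norm bound combines the noncommutative Rosenthal inequality \cite{JX,JZ} with a dyadic decomposition in the manner of Cwikel \cite{Cw}, which gives a Schatten class version of the Paley-type inequalities of Marcinkiewicz and Zygmund \cite{MZ}. In the lower bounds, the use of rare observations with many aligned coefficients comes from \cite{JW23}.

\subsection*{Notation}

Let $\HH$ be a real separable Hilbert space of dimension $2\leq d\leq\infty$. We write $(u\otimes v)x=\langle v,x\rangle u$, and $\|\cdot\|_q$ denotes the Schatten $q$-norm. Let $\Sigma=\sum_k\lambda_kP_k$ be a trace class operator with $\lambda_1\geq\lambda_2\geq\dots>0$ and $P_k=u_k\otimes u_k$, where $(u_k)$ is an orthonormal basis. Set $\lambda_0=\infty$, and $\lambda_{d+1}=0$ if $d<\infty$. We fix an index $j$ with
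\[
g_j=\min(\lambda_{j-1}-\lambda_j,\lambda_j-\lambda_{j+1})>0
\]
and mostly suppress it in the notation. Besides $a_k$, $\rr$, $\rr^<$ and $\rr^>$, we use
\[
h=\frac{\lambda_j}{g_j},\qquad b_k=\frac{\sqrt{\lambda_j\lambda_k}}{|\lambda_j-\lambda_k|},\qquad s^2=\sum_{k\neq j}b_k^2,\qquad \bar a_l=\max_{|k-j|=l}a_k,\qquad \bar b_l=\max_{|k-j|=l}b_k .
\]
Empty sums and maxima are zero. A set of indices is \emph{one-sided} if it is contained in $\{k<j\}$ or in $\{k>j\}$. On each side, $a_k$ and $b_k$ are non-increasing in $|k-j|$. The ratio $\lambda_j/|\lambda_j-\lambda_k|$ equals $a_k+1$ for $k>j$ and $a_k-1$ for $k<j$. Hence
\begin{equation}\label{EqElem}
b_k^2=a_k(a_k\pm1),\qquad 1\leq h\leq1+\bar a_1,\qquad \bar a_1\leq 2h,\qquad l\bar a_l\leq\rr,\qquad l\bar b_l^2\leq s^2 .
\end{equation}

Let $\hat\Sigma=\Sigma+E$ be a positive self-adjoint trace class operator with eigenvalues $\hat\lambda_1\geq\hat\lambda_2\geq\dots$. Let $\hat u_j$ be a unit eigenvector for $\hat\lambda_j$ with $\langle\hat u_j,u_j\rangle\geq0$, chosen arbitrarily in case of ties. Put $\hat P_j=\hat u_j\otimes\hat u_j$, so that $\|\hat u_j-u_j\|\leq\|\hat P_j-P_j\|_2\leq\sqrt2\|\hat u_j-u_j\|$. The relative coefficients are $\bar\eta_{kl}=\langle u_k,Eu_l\rangle/\sqrt{\lambda_k\lambda_l}$.

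\section{One-sided relative perturbation bounds}\label{SecPert}

On the space $u_j^\perp$, consider the operators
\[
T=\sum_{k\neq j}|\lambda_j-\lambda_k|^{-1/2}P_k,\qquad J=\sum_{k>j}P_k-\sum_{k<j}P_k,\qquad D=\lambda_j^{1/2}T,\qquad K=TET,
\]
and the vectors
\[
f=\lambda_j^{-1/2}TEu_j=\sum_{k\neq j}\sqrt{a_k}\,\bar\eta_{jk}u_k,\qquad L=DJf=\sum_{k\neq j}\frac{\sqrt{\lambda_j\lambda_k}}{\lambda_j-\lambda_k}\bar\eta_{jk}u_k .
\]
The vector $L$ is the linear term in the expansion of $\hat u_j$. For a set $A$ of indices, let $\HH_A$ be the closed span of $(u_k)_{k\in A}$. If $j\notin A$, let $K_A$ be the compression of $K$ to $\HH_A$. We write $K_<$ and $K_>$ for the compressions to the two sides.

\begin{definition}
We set
\[
\kappa=\sup_{\|v\|\leq1}\langle Jv,Kv\rangle,\qquad \Delta=\kappa+h|\bar\eta_{jj}|+\sqrt h\,\|f\| .
\]
\end{definition}

The block of $K$ that couples the two sides cancels in $\langle Jv,Kv\rangle$. Therefore
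\begin{equation}\label{EqKappa}
\kappa\leq\max(\|K_<\|_\infty,\|K_>\|_\infty).
\end{equation}

\begin{thm}\label{ThmPert}
Suppose that $\Delta\leq1/2$. Then $\hat\lambda_j$ is simple, $|\hat\lambda_j-\lambda_j|\leq\Delta g_j$, and $G=(J-K)^{-1}$ exists with $\|G\|_\infty\leq2$. Moreover,
\begin{align}
|\hat\lambda_j/\lambda_j-1-\bar\eta_{jj}|&\leq2\|f\|^2,\label{EqEV}\\
\|\hat u_j-u_j-DGf\|&\leq4\Delta\|DGf\|,\qquad \|DGf\|\leq2\Delta.\label{EqVec}
\end{align}
The vector $\RR=DGf-L$ satisfies $\|\RR\|\leq2\|DK\|_\infty\|f\|$.
\end{thm}

This contains Theorems 1 and 2 of \cite{JW23}. Their hypotheses, $|\bar\eta_{kl}|\leq x$ for all $k,l$ and $x\rr\leq1/3$, give
\[
\Delta\leq x\rr+x\sqrt{h(\rr-h)}\leq\tfrac32x\rr\leq\tfrac12,\qquad \|f\|^2\leq x^2\rr,\qquad\|L\|\leq xs,\qquad\|DK\|_2\leq xs\sqrt{\rr}.
\]
The two remainders are then at most $2x^2\rr$ and $Cx^2\rr s$. Each of the three terms in $\Delta$ is also bounded by the quantity $\delta_j$ of \cite{W19}. Unlike $\delta_j$, however, $\Delta$ does not involve the coupling between the two sides. This is why the products $\ww^<\rr^>$ and $\ww^>\rr^<$ are absent from \eqref{EqIntro}.

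\section{Applications to covariance operators: the exact range of the invariance principle}\label{SecApp}

For each $n$, let a space $\HH^{(n)}$, an operator $\Sigma^{(n)}$ and an index $j_n$ as above be given. We drop $n$ from the notation. All limits are taken as $n\to\infty$, with $p\in(2,\infty)$ fixed.

\begin{setting}[Admissible arrays]\label{SetIID}
For each $n$, let $X$ be a centered random variable in $\HH$ with covariance operator $\Sigma$, and let $\eta_k=\lambda_k^{-1/2}\langle X,u_k\rangle$. Let $\hat\Sigma=n^{-1}\sum_{i=1}^nX_i\otimes X_i$, where the $X_i$ are independent copies of $X$. We call the array \emph{admissible} if
\[
C_\eta=\sup_n\sup_k\E|\eta_k|^p<\infty .
\]
\end{setting}

This is the framework of \cite{JW23}, extended to $p>2$. Constants $C$ may depend on $p$ and $C_\eta$ and may change from line to line. We abbreviate
\[
N=n^{1-2/p},\qquad \nu=\frac1{\min(\sqrt n,N)},\qquad\theta=\frac2{p-2},\qquad\gamma=\Big(\theta-\frac12\Big)_+ .
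\]
We will often use that $n=N^{1+\theta}$ and $\theta p/2=1+\theta$. Note that $\theta<1$ for $p>4$ and that $\gamma=0$ for $p\geq6$.

\begin{definition}
Let $\ww^<=\sup_{k<j}|k-j|^\theta a_k$ and $\ww^>=\sup_{k>j}|k-j|^\theta a_k$. We set
\[
\rho=\frac{\rr}{N}\quad\text{if }p\leq4,\qquad\rho=\frac{\rr}{N}+\sqrt{\frac{h\rr+\ww^<\rr^<+\ww^>\rr^>}{n}}\quad\text{if }p>4 .
\]
\end{definition}

For $p>4$ we have $\ww^<\leq\rr^<$ and $\ww^>\leq\rr^>$, so that $\rho\leq2\rr/\sqrt n$.

\subsection{Limit theorems}

\begin{thm}\label{ThmCons}
Let $p>2$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\rho\to0$.
\item[(b)] $\|\hat P_j-P_j\|_2\xrightarrow{\P}0$ for every admissible array.
\end{itemize}
If they hold, then also $(\hat\lambda_j-\lambda_j)/g_j\xrightarrow{\P}0$ for every admissible array.
\end{thm}

For $p=4$, the implication from (a) to (b) is due to \cite{JW23}, and Theorem \ref{ThmCons} shows that their condition is necessary for every $j$ and in every dimension.

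The rate of convergence has two parts: the size $\nu s$ of the linear term, and a second order term $\beta$.

\begin{definition}\label{DefBeta}
For $p\leq4$, set $\beta=0$. For $p>4$, let $m_*$ be the largest integer $m\leq N$ such that $l^\theta\bar a_l\leq n/\rr$ for all $1\leq l\leq m$, and set
\[
\beta=\frac{\rr}{n}\max_{1\leq l\leq m_*}l^\gamma\,\bar b_l .
\]
\end{definition}

If $\rho^2\leq1/2$, then $m_*\geq1$ by \eqref{EqElem}. For $p\geq6$ we then simply have $\beta=(\rr/n)\max_kb_k$.

\begin{thm}\label{ThmRate}
Let $p>2$ and suppose that $\rho\to0$. Then every admissible array satisfies $\|L\|=O_\P(\nu s)$ and
\begin{align}
\hat\lambda_j/\lambda_j-1-\bar\eta_{jj}&=O_\P\big(\nu^2(\rr^<+\rr^>)\big),\label{EqRateEV}\\
\|\hat u_j-u_j-L\|&=o_\P(\nu s)+O_\P(\beta).\label{EqRateVec}
\end{align}
These bounds are optimal in the following sense, where $(x_n)$ is any positive sequence.
\begin{itemize}
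\item[(i)] $\|\hat P_j-P_j\|_2=O_\P(x_n)$ for every admissible array if and only if $\nu s+\beta=O(x_n)$.
\item[(ii)] $\|\hat u_j-u_j-L\|=o_\P(\nu s)$ for every admissible array if and only if $\beta=o(\nu s)$.
\item[(iii)] The left-hand side of \eqref{EqRateEV} is $O_\P(x_n)$ for every admissible array if and only if $\nu^2(\rr^<+\rr^>)=O(x_n)$.
\end{itemize}
\end{thm}

Additional moments do not enlarge the range of the central limit theorem.

\begin{thm}\label{ThmCLT}
Let $p>4$. The following assertions are equivalent.
\begin{itemize}
\item[(a)] $\rr/\sqrt n\to0$.
\item[(b)] \eqref{EqCLT} holds for every admissible array with $\inf_n\Var(\eta_j^2)>0$.
\end{itemize}
\end{thm}

In \cite{JW23}, assertion (b) is derived from (a) under the further assumption that $\lambda_{j_0}\leq\lambda_j/2$ for an index $j_0$ independent of $n$. That assumption can already be removed with the expansions of \cite{W19}. The new part of Theorem \ref{ThmCLT} is the necessity of (a) for arbitrary spectra.

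\begin{remark}
These results concern simple eigenvalues and independent observations, and they describe the worst case over all admissible arrays. A particular array may behave better. In the counterexamples for Theorem \ref{ThmCons}, the constant $C_\eta$ may depend on the given sequence of spectra.
\end{remark}

\subsection{High probability bounds}

For non-negative summable sequences $c=(c_k)_{k\neq j}$ and $c'=(c'_k)_{k\neq j}$, put
\[
|c|=\sum_{k\neq j}c_k,\qquad\omega(c)=\sup_{k\neq j}|k-j|^\theta c_k,\qquad W(c,c')=\sum_{k,l\neq j}\sqrt{c_kc_l'}\,\bar\eta_{kl}\,u_k\otimes u_l .
\]
Thus $K=W(a,a)$ and $DK=W(b^2,a)$, where $b^2=(b_k^2)$. The following estimate is the main probabilistic input.

\begin{thm}\label{ThmNorm}
In Setting \ref{SetIID} with $p>4$, we have
\[
\E^{2/p}\|W(c,c')\|_\infty^{p/2}\leq C\sqrt{\frac{|c|\,\omega(c')+|c'|\,\omega(c)}{n}}+C\frac{\sqrt{|c||c'|}}{N}.
\]
\end{thm}

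\begin{proposition}\label{PropMom}
In Setting \ref{SetIID} with $p>2$, each of the random variables
\[
\frac{|\bar\eta_{kl}|}{\nu},\quad\frac{\|f\|}{\nu\sqrt{|a|}},\quad\frac{\|L\|}{\nu s},\quad\frac{\|DK\|_2}{\nu s\sqrt{\rr}},\quad\frac{\|K_<\|_\infty+\|K_>\|_\infty}{\rho},\quad\frac{\Delta}{\rho}
\]
has $L^{p/2}$-norm at most $C$. In particular, for $0<t\leq1/2$, the inequalities $|\hat\lambda_j-\lambda_j|\leq tg_j$ and $\|\hat u_j-u_j\|\leq6t$ hold with probability at least $1-C(\rho/t)^{p/2}$.
\end{proposition}

\subsection{Examples}

In the examples, consistency refers to assertion (b) of Theorem \ref{ThmCons}.

\begin{example}[Spiked covariance model]
Let $j=1$, $\lambda_1=1+\mu$ with $0<\mu\leq1$, and $\lambda_2=\dots=\lambda_d=1$. Then $\rr\asymp d/\mu$ and $\ww^>\asymp d^\theta/\mu$. For $p\geq4$, consistency holds if and only if
\[
d=o\big((n\mu^2)^{1-2/p}\big).
\]
For $p=4$ this is the condition $d=o(\mu\sqrt n)$ of \cite{JW23}. As $p\to\infty$, it approaches the Gaussian condition $d=o(n\mu^2)$.
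\end{example}

\begin{example}[Functional data]
Let $j\geq2$. If $\lambda_k=e^{-k}$, then $h\asymp s\asymp1$, $\rr\asymp j$ and $\ww^<\asymp j^\theta$. For every $p>2$, consistency holds if and only if $j=o(n^{1-2/p})$, and the worst-case rate is $\nu+j/n$.

If $\lambda_k=k^{-t}$ with $t>1$ fixed, and $p>4$, then $h\asymp s\asymp\ww^<\asymp\ww^>\asymp j$ and $\rr\asymp j\log j$. Consistency holds if and only if $j^2\log j=o(n)$, and the worst-case rate is $j/\sqrt n+j^2(\log j)/n$. The rate $j/\sqrt n$ is therefore valid, within the range of consistency, exactly for $j=O(\sqrt n/\log n)$.
\end{example}

\section{Proof of the perturbation bounds}

\begin{proof}[Proof of Theorem \ref{ThmPert}]
Let $\sigma=\Delta-\kappa$, and put $M_\tau=J-K+\tau T^2$ for $|\tau|\leq\sigma g_j$. Since $\|T\|_\infty^2\leq1/g_j$,
\begin{equation}\label{EqCoerc}
\langle Jv,M_\tau v\rangle\geq(1-\kappa-\sigma)\|v\|^2\geq\|v\|^2/2,\qquad v\in u_j^\perp .
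\end{equation}
The self-adjoint operator $M_\tau$ is thus invertible, and $G_\tau=M_\tau^{-1}$ has norm at most $2$. In particular, $G=G_0$ exists. From $\sqrt h\|f\|\leq1/2$ we get
\[
|\bar\eta_{jj}+\langle f,G_\tau f\rangle|\leq|\bar\eta_{jj}|+2\|f\|^2\leq|\bar\eta_{jj}|+\|f\|/\sqrt h=\sigma g_j/\lambda_j .
\]
By the intermediate value theorem, there is $\tau$ with $|\tau|\leq\sigma g_j$ and
\begin{equation}\label{EqSec}
\tau/\lambda_j=\bar\eta_{jj}+\langle f,G_\tau f\rangle .
\end{equation}
Set $z=\lambda_j+\tau>0$ and $x_\tau=DG_\tau f$. The compression of $z-\hat\Sigma$ to $u_j^\perp$ is $T^{-1}M_\tau T^{-1}$, and it maps $x_\tau$ to $(I-P_j)Eu_j$. Hence $(z-\hat\Sigma)(u_j+x_\tau)$ has no component in $u_j^\perp$. Its component along $u_j$ vanishes by \eqref{EqSec}. So $u_j+x_\tau$ is an eigenvector of $\hat\Sigma$ with eigenvalue $z$.

By \eqref{EqCoerc}, the quadratic form of $\hat\Sigma-z$ is at least $g_j/2$ on unit vectors of $\HH_{\{k<j\}}$ and at most $-g_j/2$ on unit vectors of $\HH_{\{k>j\}}$. The min-max principle gives $\hat\lambda_{j-1}>z>\hat\lambda_{j+1}$, as far as these eigenvalues exist. Thus $\hat\lambda_j=z$ is simple, and \eqref{EqEV} follows from \eqref{EqSec}.

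Both $x_\tau$ and $x_0=DGf$ have norm at most $2\sqrt h\|f\|\leq2\sigma$. The resolvent identity gives $x_\tau-x_0=-\tau TG_\tau Tx_0$. Hence $\|x_\tau-x_0\|\leq2\sigma\|x_0\|$ and $\|x_\tau\|\leq2\|x_0\|$. Since $\hat u_j$ is the normalisation of $u_j+x_\tau$,
\[
\|\hat u_j-u_j-x_\tau\|=\sqrt{1+\|x_\tau\|^2}-1\leq\|x_\tau\|^2/2\leq2\sigma\|x_0\| .
\]
This proves \eqref{EqVec}. Finally, we have
\begin{equation}\label{EqRes}
G-J=JKG=GKJ .
\end{equation}
As $D$ and $J$ commute, $\RR=JDKGf$, which gives the last claim.
\end{proof}

\section{Proofs of the inconsistency results}\label{SecLower}

This section proves the necessity statements in Theorems \ref{ThmCons}--\ref{ThmCLT}. We use Proposition \ref{PropMom} and \eqref{EqRateVec}, whose proofs in Section \ref{SecUpper} are independent of this section. We pass freely to subsequences, since an array defined along a subsequence can be completed by Gaussian rows. In this section, $c$ and $\delta$ are positive constants independent of $n$, and $\eps,\eps',\eps_1,\eps_2,\dots$ are independent uniform random signs.

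\subsection{A family of models}

Far beyond the threshold, perturbation theory says nothing about $\hat\Sigma$ as a whole. We therefore produce the failure on a small set of coordinates and decouple it from the others.

\begin{setting}[Inconsistency models]\label{SetModel}
Let $S_0,S_1$ be disjoint finite sets not containing $j$, and let $S=S_0\cup S_1$. Divide the indices into four groups: $\{j\}$, $S_0$, $S_1$ and the rest. Let $\pi\in(0,1/5]$, and let $\zeta=(\zeta_k)$ be a centered random vector that vanishes outside $S\cup\{j\}$. Assume that $\Gamma=\pi\E\zeta\zeta^\top$ is block diagonal with respect to the groups and that $\Gamma\leq I$. Draw $\eta=(\eta_k)$ according to one of the following types.
\begin{itemize}
\item With probability $\pi$, let $\eta=\zeta$. Such an observation is called \emph{special}.
\item For each group, with probability $1/5$, let $\eta$ vanish outside the group and be centered Gaussian with covariance $5(I-\Gamma)$ on it.
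\item With the remaining probability $1/5-\pi$, let $\eta=0$.
\end{itemize}
Set $X=\sum_k\sqrt{\lambda_k}\eta_ku_k$.
\end{setting}

Then $X$ has covariance operator $\Sigma$, and the array is admissible if $\pi\sup_k\E|\zeta_k|^p$ is bounded. We write $a(A)=\sum_{k\in A}a_k$ and $F=\sum_{k\in S_0}\sqrt{a_k}u_k$. The number of special observations is denoted by $n_0$.

The operator $\hat\Sigma$ leaves $\HH_{S\cup\{j\}}$ and its orthogonal complement invariant. We call the two restrictions the \emph{active} and the \emph{passive} block. Each eigenspace of $\hat\Sigma$ is the direct sum of its parts in the two blocks. Consequently, if $u_j$ has distance at least $c$ from every eigenspace of the active block, then $\|\hat P_j-P_j\|_2\geq c$.

Theorem \ref{ThmPert} can be applied to the active block. The vector $f\in\HH_S$ is unchanged and $h$ can only decrease. So the quantity $\Delta$ of this block is at most
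\[
\Delta_S=\|K_S\|_\infty+h|\bar\eta_{jj}|+\sqrt h\|f\| .
\]

We use two standard facts. The first is the bound of Koltchinskii and Lounici \cite{KL}. If a centered finite-dimensional random vector $V$ with covariance $A$ satisfies $\|\langle V,v\rangle\|_{\psi_2}\leq C\|\langle V,v\rangle\|_{L^2}$ for all $v$, then its empirical covariance $\hat A$ satisfies
\begin{equation}\label{EqKL}
\E\|\hat A-A\|_\infty\leq C\big(\sqrt{\|A\|_\infty\tr(A)/n}+\tr(A)/n\big).
\end{equation}
Write $K_S=K'+K''$, where $K'$ and $K''$ are the centered contributions of the Gaussian and of the special observations. Applying \eqref{EqKL} to the types $S_0$ and $S_1$ separately, we find that
\begin{equation}\label{EqGauss}
\|K'\|_\infty=o_\P(1)\qquad\text{if }h\,a(S)=o(n).
\end{equation}
If the linear forms of $\zeta$ with unit coefficient vector have bounded $\psi_2$-norm, then \eqref{EqKL} applies to $K_S$ itself. Together with second moment bounds for $\bar\eta_{jj}$ and $f$, this gives
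\begin{equation}\label{EqSubG}
\E\Delta_S\leq C\big(\sqrt{h\,a(S)/n}+a(S)/n+h/\sqrt n\big).
\end{equation}
The second fact concerns a non-negative linear combination $\xi$ of squares of Rademacher sums. It satisfies $\E\xi^2\leq3(\E\xi)^2$, so the Paley--Zygmund inequality gives
\begin{equation}\label{EqPZ}
\P(\xi\geq\E\xi/2)\geq1/12 .
\end{equation}

In the \emph{sign model} we take $S_1=\emptyset$ and $\zeta_k=t\eps_k$ for $k\in S\cup\{j\}$. Here $(\pi,t)=(1/5,1)$ if $p\geq4$, and $(\pi,t)=(1/n,n^{1/p})$ if $p<4$. Given the types, the $\bar\eta_{jk}$, $k\in S$, are independent Rademacher sums with variance $t^4n_0/n^2$. This variance is at least $\nu^2/10$ with probability bounded away from zero. By \eqref{EqPZ}, for all weights $y_k\geq0$,
\begin{equation}\label{EqSign}
\P\Big(\sum_{k\in S}y_k\bar\eta_{jk}^2\geq c\nu^2\sum_{k\in S}y_k\Big)\geq c .
\end{equation}

\subsection{Rotation of the eigenvector}

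Let $p>4$, $k_0\neq j$ and $m=|k_0-j|$. Let $S_0$ consist of the $m$ indices from $j$ (excluded) to $k_0$ (included), and let $S_1$ be non-empty and one-sided. In the \emph{rotation model} we take $t^2=m^\theta$, $\pi=m^{-1-\theta}/5$ and
\[
\zeta_j=t\eps,\qquad\zeta_k=t\eps\eps'\quad(k\in S_0),\qquad\zeta_k=t\eps_k\ind\{\eps'=1\}\quad(k\in S_1).
\]
Since $\pi t^2=1/(5m)$ and $\pi t^p=1/5$, this is an admissible instance of Setting \ref{SetModel}. Put
\[
\varphi=\frac{m^{\theta-1}a(S_1)}{40n}.
\]

\begin{lemma}\label{LemRot}
Suppose that $m=o(N)$. There are events $\mathcal A$ with $\liminf\P(\mathcal A)\geq1/24$ on which the following holds. If $\|K_{S_0}\|_\infty,\|K_{S_1}\|_\infty\leq1/2$ and $y\in\HH_S$ solves $(J-K_S)y=f$, then
\[
\|Dy\|\geq c\sqrt m\,b_{k_0}\min(\varphi,1/a(S_0)).
\]
\end{lemma}

\begin{proof}
Let $J_0,J_1\in\{\pm1\}$ be the values of $J$ on $\HH_{S_0}$ and $\HH_{S_1}$. Write $\eps^{(i)},\eps'^{(i)},\eps_k^{(i)}$ for the signs of the $i$-th observation. With sums over the special observations, we have $f=\mu F+f_1$, where
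\[
\mu=\frac{t^2}n\sum_i\eps'^{(i)},\qquad f_1=\frac{t^2}n\sum_{i:\,\eps'^{(i)}=1}\ \sum_{k\in S_1}\eps^{(i)}\eps_k^{(i)}\sqrt{a_k}u_k .
\]
Let $\mathcal A=\{J_1\mu\geq0,\ \|f_1\|^2\geq\varphi\}$. By symmetry, $\P(J_1\mu\geq0)\geq1/2$. Since $n\pi=(N/m)^{1+\theta}/5\to\infty$, at least $n\pi/4$ special observations have $\eps'^{(i)}=1$, with probability tending to one. In that case the mean of $\|f_1\|^2$, given the types and the $\eps'^{(i)}$, is at least $2\varphi$. Thus \eqref{EqPZ} gives $\liminf\P(\mathcal A)\geq1/24$.

The block of $K$ that maps $\HH_{S_0}$ to $\HH_{S_1}$ is exactly $f_1\otimes F$. With $z=\langle F,y\rangle$, the two components of $y$ therefore satisfy
\[
(J_0-K_{S_0})y_0=(\mu+\langle f_1,y_1\rangle)F,\qquad(J_1-K_{S_1})y_1=(1+z)f_1 .
\]
Setting $\chi=\langle F,(J_0-K_{S_0})^{-1}F\rangle$ and $\psi=\langle f_1,(J_1-K_{S_1})^{-1}f_1\rangle$, we obtain
\begin{equation}\label{EqZ}
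z=\chi\mu+\chi\psi(1+z).
\end{equation}
We have $J_0\chi\geq\frac23a(S_0)$ and $J_1\psi\geq\frac23\|f_1\|^2$. On $\mathcal A$, it follows that $\mu\psi\geq0$. Since $z(1-\chi\psi)=\chi(\mu+\psi)$,
\begin{equation}\label{EqZlow}
|z|\geq\frac{|\chi\psi|}{1+|\chi\psi|}\geq c\min(a(S_0)\varphi,1).
\end{equation}
On $\HH_{S_0}$ we have $D^2\geq b_{k_0}^2/a_{k_0}\geq mb_{k_0}^2/a(S_0)$. As $\|F\|^2=a(S_0)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{EqTest}
\|Dv\|\geq\sqrt m\,b_{k_0}|\langle F,v\rangle|/a(S_0),\qquad v\in u_j^\perp .
\end{equation}
Taking $v=y$ completes the proof.
\end{proof}

\subsection{Crossing of eigenvalues}

The second mechanism leaves $u_j$ an eigenvector of $\hat\Sigma$ but gives it the wrong index. Crossings in the passive block could compensate for this. To exclude that, we compare two models with the same passive block.

Let $S$ be one-sided and $\zeta_j=0$, so that $\HH_S$ is invariant under $\hat\Sigma$. We say that a \emph{crossing} occurs if $J(\hat\Sigma-\lambda_j)$ has an eigenvalue at least $g_j$ on $\HH_S$. For $v\in\HH_S$,
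\begin{equation}\label{EqForm}
\langle Tv,J(\hat\Sigma-\lambda_j)Tv\rangle=\langle Jv,Kv\rangle-\|v\|^2,\qquad\|v\|^2\geq g_j\|Tv\|^2 .
\end{equation}
Hence a crossing occurs if $\langle Jv,Kv\rangle\geq2$ for some unit vector $v\in\HH_S$.

\begin{lemma}\label{LemCross}
Suppose that $h=o(\sqrt n)$ and $h\,a(S)=o(n)$. If a crossing occurs with probability at least $c$ in an admissible model as above, then assertion (b) of Theorem \ref{ThmCons} fails.
\end{lemma}

\begin{proof}
Consider a second model with the same groups and the same $\pi$, but with $\zeta=0$. Couple the two models so that the types, the $j$-th coordinates and the passive blocks agree. In both, $u_j$ is an eigenvector with the same eigenvalue $z=\lambda_j(1+\bar\eta_{jj})$, and $z-\lambda_j=O_\P(\lambda_j/\sqrt n)=o_\P(g_j)$. If the type $\{j\}$ occurs, then $z$ has a continuous law given the types and all other coordinates. So $z$ is simple in both models with probability tending to one.

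By \eqref{EqGauss} and \eqref{EqForm}, the second model satisfies $J(\hat\Sigma-\lambda_j)\leq-g_j/2$ on $\HH_S$ with probability tending to one. Hence, with probability at least $c-o(1)$, the numbers of eigenvalues larger than $z$ differ in the two models. One of these numbers is then not $j-1$, and in that model $\hat u_j\perp u_j$. For each $n$, choose the model in which $\hat u_j\perp u_j$ is more likely. The resulting array is admissible and has $\liminf\P(\hat u_j\perp u_j)\geq c/2$.
\end{proof}

\subsection{Proofs of the necessity statements from Section \ref{SecApp}}

\begin{proof}[Proof of Theorem \ref{ThmCons}, (b)$\Rightarrow$(a)]
Suppose that $\rho$ is bounded away from zero along a subsequence. We go through five cases in order. In each case the stated condition is meant to hold along a further subsequence, for some $\delta\in(0,1]$, and the earlier cases are assumed not to occur.

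\medskip\noindent\emph{Case 1: $h\nu\geq\delta$.}
Then $h\to\infty$. So there is $k\in\{j-1,j+1\}$ with $|\lambda_k-\lambda_j|=g_j\leq\lambda_j\nu/\delta$. Take the sign model with $S=\{k\}$. The active block is a $2\times2$ matrix. Its diagonal entries differ by $O_\P(\lambda_j\nu)$, by Proposition \ref{PropMom}. Its off-diagonal entry has modulus at least $c\lambda_j\nu$ with probability at least $c$, by \eqref{EqSign}. With probability bounded away from zero, both eigenspaces thus have distance at least $c$ from $u_j$, and (b) fails.

From now on $h\nu\to0$. By \eqref{EqElem}, both $h$ and $\bar a_1$ are $o(\sqrt n)$ and $o(N)$.

\medskip\noindent\emph{Case 2: $p>4$, $\bar a_1\geq2$ and $h\rr\geq\delta n$.}
Take the rotation model with $m=1$ and $a_{k_0}=\bar a_1$. By \eqref{EqElem}, $a_{k_0}\asymp b_{k_0}\asymp h$. Fix $c_0\in(0,\delta/3)$. Since $h^2$ and $h\bar a_1$ are $o(n)$, we can add indices one at a time to obtain a one-sided set $S_1\not\ni k_0$ with $h\,a(S_1)/n\to c_0$. By \eqref{EqSubG}, $\E\Delta_S\leq C\sqrt{c_0}+o(1)$, with $C$ independent of $c_0$. Choose $c_0$ so small that $\P(\Delta_S>1/8)\leq1/100$ for large $n$.

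On $\mathcal A\cap\{\Delta_S\leq1/8\}$, apply Lemma \ref{LemRot} and \eqref{EqVec} to the active block. They give a simple eigenvalue whose unit eigenvector $v$ satisfies $c\leq\|v-u_j\|\leq3/8$. All other eigenspaces of the block are orthogonal to $v$. So $u_j$ is bounded away from every eigenspace, and (b) fails.

From now on we have $p\leq4$, or $h\leq3$, or $h\rr=o(n)$. In each situation,
\begin{equation}\label{EqStable}
h\min(\rr,N)=o(n).
\end{equation}
For $p\leq4$ this follows from $h=o(N)$ and $N^2\leq n$. In the remaining cases $a(S)\leq\min(\rr,N)$, so \eqref{EqGauss} and Lemma \ref{LemCross} apply. It suffices to produce a crossing.

\medskip\noindent\emph{Case 3: $\rr^>\geq\delta N$.}
Choose $S=S_0\subset\{k>j\}$ with $\delta N/2\leq a(S)\leq N$. Let $M=6/\delta$, $\pi=1/n$, $t^2=Mn^{2/p}$ and $\zeta_k=t\eps_k$ on $S$. Then $\Gamma=(M/N)I$ on $S$. With probability at least $1-1/e$ there is a special observation $X_i$. For $v=TX_i/\|TX_i\|$,
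\[
\langle v,K''v\rangle\geq t^2a(S)/n-M\bar a_1/N\geq3-o(1).
\]
By \eqref{EqGauss}, a crossing occurs with probability at least $1-1/e-o(1)$.

\medskip\noindent\emph{Case 4: $\rr^<\geq\delta N$.}
Choose $S=S_0\subset\{k<j\}$ with $\delta N/2\leq a(S)\leq N$. Let $M=6/\delta$, $\pi=1/n$, $t^2=\min(Mn^{2/p},n/|S|)$ and $\zeta_k=t\eps$ on $S$. With probability at least $1/4$ there is no special observation, and we work on this event. If $t^2=n/|S|$, then $I-\Gamma$ is singular on $S$. So $\hat\Sigma$ has the eigenvalue $0$ on $\HH_S$, which is a crossing since $g_j\leq\lambda_j$. Otherwise $JK''=(M/N)F\otimes F$ has the eigenvalue $Ma(S)/N\geq3$, and we conclude by \eqref{EqGauss}.

\medskip\noindent\emph{Case 5: none of the above.}
Now $\rr=o(N)$, and $h\rr=o(n)$ by \eqref{EqStable}. Hence $p>4$, and $\ww^\bullet\rr^\bullet\geq\delta n$ for one side $\bullet\in\{<,>\}$. Let $k_0$ attain the supremum $\ww^\bullet$, let $m=|k_0-j|$, and let $S_0$ consist of the $m$ indices from $j$ (excluded) to $k_0$. Choose a finite set $S\supset S_0$ on the same side with $a(S)\geq\rr^\bullet/2$, and put $S_1=S\setminus S_0$. Since $a(S_0)\geq ma_{k_0}=m^{1-\theta}\ww^\bullet$,
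\begin{equation}\label{EqCase5}
m^{\theta-1}a(S_0)a(S)\geq\delta n/2 .
\end{equation}
In particular, $m^{1-\theta}=O(\rr^2/n)=o(N^{1-\theta})$, so $m=o(N)$. Take
\[
M=72/\delta,\qquad t^2=Mm^\theta,\qquad\pi=\frac1{Mm^{1+\theta}},\qquad\zeta_k=t\eps\ \ (k\in S_0),\qquad\zeta_k=t\eps_k\ \ (k\in S_1).
\]
Then $\pi t^2=1/m$, $\pi t^p=M^{p/2-1}$ and $n\pi\to\infty$. Applying \eqref{EqKL} conditionally on the types, the compression of $K''$ to $\HH_{S_1}$ satisfies
\[
\E\|K''_{S_1}\|_\infty\leq C\frac{t^2}{n}\big(\sqrt{n\pi h\rr}+\rr+h\sqrt{n\pi}\big)\leq C\sqrt{Mh\rr/n}+CM\rr/N\to0 .
\]
Let $v_0=F/\|F\|$, and let $z$ be the component of $K''v_0$ in $\HH_{S_1}$. Then
\[
\langle v_0,K''v_0\rangle=t^2a(S_0)\frac{n_0-n\pi}{n},\qquad\E\big(\|z\|^2\mid\text{types}\big)=t^4a(S_0)a(S_1)\frac{n_0}{n^2}.
\]
We identify $J$ with its constant value on $\HH_S$. By the central limit theorem for $n_0$ and by \eqref{EqPZ}, with probability at least $c$,
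\[
J(n_0-n\pi)\geq\sqrt{n\pi}\qquad\text{and}\qquad\|z\|^2\geq t^4\pi a(S_0)a(S_1)/(4n).
\]
On this event, take $v=(v_0+Jz/\|z\|)/\sqrt2$, or $v=v_0$ if $z=0$. Using \eqref{EqGauss} and \eqref{EqCase5},
\[
\langle Jv,Kv\rangle\geq\|z\|+\frac J2\langle v_0,K''v_0\rangle-o_\P(1)\geq\frac12\sqrt{\frac{t^4\pi a(S_0)a(S)}{n}}-o_\P(1)\geq3-o_\P(1).
\]
So a crossing occurs with probability bounded away from zero.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{ThmRate}]
Since $\rho\to0$, Proposition \ref{PropMom} shows that $\Delta$, $\|K_<\|_\infty$ and $\|K_>\|_\infty$ are $o_\P(1)$ for every admissible array.

For (iii), take the sign model with a one-sided set $S$ such that $a(S)\geq(\rr^<+\rr^>)/3$. The space $\HH_S$ contains $f$ and is invariant under $K$. On it, $M_\tau-J$ has norm at most $\|K_S\|_\infty+\Delta$. Thus \eqref{EqSec} gives
\begin{equation}\label{EqBias}
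\hat\lambda_j/\lambda_j-1-\bar\eta_{jj}=\pm(1+o_\P(1))\|f\|^2,
\end{equation}
with the sign of $J$ on $\HH_S$. The claim follows from \eqref{EqSign} with $y_k=a_k$.

For (i) and (ii), we may assume that either $\beta=o(\nu s)$ or $\beta\geq\delta\nu s$. In the first case only (i) is at issue. Take the sign model with $\sum_{k\in S}b_k^2\geq s^2/2$. By \eqref{EqSign} and \eqref{EqRateVec}, $\|\hat u_j-u_j\|\geq c\nu s$ with probability at least $c$.

Now let $\beta\geq\delta\nu s$, so that $p>4$. We show that, in a rotation model, both $\|\hat u_j-u_j\|$ and $\|\hat u_j-u_j-L\|$ are at least $c\beta$ with probability at least $c$. Choose $k_0$ with $m=|k_0-j|\leq m_*$ and
\[
\beta=(\rr/n)\,m^{\theta-1/2}\,b_{k_0},
\]
taking $m=1$ if $p\geq6$. Since $s\geq\sqrt m\,b_{k_0}$,
\begin{equation}\label{EqRlarge}
\rr\geq\delta\sqrt n\,m^{1-\theta}.
\end{equation}
Hence $m^{1-\theta}=O(\rr^2/n)=o(N^{1-\theta})$ and $m=o(N)$. Let $\bullet$ be the side of $k_0$. Summing $a_k\leq|k-j|^{-\theta}\min(\ww^\bullet,n/\rr)$ over $S_0$ gives
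\begin{equation}\label{EqS0}
a(S_0)\leq Cm^{1-\theta}\min(\ww^\bullet,n/\rr).
\end{equation}
As $\ww^\bullet$ and $h$ are at most $\rho\sqrt n$, both $a(S_0)$ and $h$ are $o(\rr)$ by \eqref{EqRlarge}. We can therefore choose a finite one-sided set $S_1$, disjoint from $S_0$, with $a(S_1)\geq\rr/3$. Then $\sqrt m\,b_{k_0}\varphi\asymp\beta$, and $a(S_0)\varphi\leq C$ by \eqref{EqS0}. Lemma \ref{LemRot} and \eqref{EqVec} give $\|\hat u_j-u_j\|\geq c\beta$ on $\mathcal A$, up to an event of vanishing probability.

For the remainder, we use the notation from the proof of Lemma \ref{LemRot}. By \eqref{EqZ},
\begin{equation}\label{EqRemLow}
\langle F,(G-J)f\rangle=(\chi-J_0a(S_0))\mu+\chi\psi(1+z),\qquad(1+z)(1-\chi\psi)=1+\chi\mu .
\end{equation}
We have $\chi=J_0a(S_0)(1+o_\P(1))$ and $\E\mu^2=m^{\theta-1}/(5n)$. By \eqref{EqRlarge}, $\mu=O_\P(\varphi)$. So the first summand in \eqref{EqRemLow} is $o_\P(a(S_0)\varphi)$. By \eqref{EqS0}, $a(S_0)^2\E\mu^2\leq C\ww^\bullet\rr^\bullet/n\to0$, so $\chi\mu=o_\P(1)$. On $\mathcal A\cap\{|\chi\mu|\leq1/2\}$, the second summand has modulus at least $\frac12|\chi\psi|/(1+|\chi\psi|)$, which is at least $c\,a(S_0)\varphi$ by \eqref{EqZlow}. Now \eqref{EqTest} gives $\|\RR\|\geq c\beta$ with probability at least $c$. Finally, \eqref{EqVec} yields
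\[
\|\hat u_j-u_j-L\|\geq(1-4\Delta)\|\RR\|-4\Delta\|L\|,
\]
and $\Delta\|L\|=o_\P(\beta)$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCLT}, (b)$\Rightarrow$(a)]
Assume (b). In all models below, $\P(\eta_j=0)\geq3/5$, so that $\Var(\eta_j^2)\geq3/5$.

Consider first any sequence of models from Setting \ref{SetModel} with $\zeta=0$. Let $\mu_1\geq\mu_2\geq\dots$ be the eigenvalues of $\hat\Sigma$ on $u_j^\perp$. Set $\mu_0=\infty$, and $\mu_d=-\infty$ if $d<\infty$. We claim that
\begin{equation}\label{EqWindow}
U_n=\sqrt n(\mu_j/\lambda_j-1)\xrightarrow{\P}-\infty,\qquad V_n=\sqrt n(\mu_{j-1}/\lambda_j-1)\xrightarrow{\P}\infty .
\end{equation}
Since $u_j$ is an eigenvector of $\hat\Sigma$, we have $\sqrt n(\hat\lambda_j/\lambda_j-1)=\med(U_n,\sqrt n\bar\eta_{jj},V_n)$, the median of the three numbers. Fix $\sigma>0$. For observations of type $\{j\}$, replace the Gaussian law of $\eta_j$ by a bounded symmetric law under which $\eta_j^2$ has mean $5$ and variance $5\sigma^2$. The array remains admissible, $(U_n,V_n)$ is unchanged, and $\Var(\eta_j^2)=4+\sigma^2$.

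Let $n_1$ be the number of observations of type $\{j\}$, and write $\sqrt n\bar\eta_{jj}=Z_n+\sigma Z_n'$ with $Z_n=\sqrt n(5n_1/n-1)$. Conditioning on the types shows that $Z_n'$ is asymptotically standard normal and asymptotically independent of $(U_n,V_n,Z_n)$. Let $(U,V,Z)$ be a subsequential limit in law of the latter in $[-\infty,\infty]^2\times\mathbb R$, and let $Z'$ be an independent standard normal variable. By (b),
\[
\med(U,Z+\sigma Z',V)\sim\mathcal N(0,4+\sigma^2)\qquad\text{for every }\sigma>0 .
\]
Divide by $\sigma$ and let $\sigma\to\infty$. Then $\med(U',Z',V')$ is standard normal, where $U'\leq V'$ arise from $U,V$ by replacing finite values with $0$. This law has no atom at $0$ or $\pm\infty$. Hence $U=-\infty$ and $V=\infty$ almost surely, which proves \eqref{EqWindow}.

Next, $h=o(\sqrt n)$. Otherwise, along a subsequence, some $k\neq j$ has $\lambda_k/\lambda_j=1+O(n^{-1/2})$. In the model with $\zeta=0$ and $S_0=\{k\}$, the number $\lambda_k(1+\bar\eta_{kk})=\lambda_j(1+O_\P(n^{-1/2}))$ is one of the $\mu_l$. This contradicts \eqref{EqWindow}.

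Suppose now that $\rr\geq\delta\sqrt n$ along a subsequence. As $h$ and $\bar a_1$ are $o(\sqrt n)$, there are one-sided sets $S$ with $a(S)/\sqrt n\to\delta/3$. We may assume that the side does not depend on $n$. Couple the sign model on $S$ with the corresponding model with $\zeta=0$, so that the passive blocks agree. By \eqref{EqSubG}, $\Delta_S=o_\P(1)$ in both. Apply \eqref{EqWindow} and \eqref{EqForm} to the model with $\zeta=0$. They show that, for each $M>0$ and with probability tending to one, the passive block has no eigenvalue within $M\lambda_j/\sqrt n$ of $\lambda_j$, and has as many eigenvalues above $\lambda_j$ as the corresponding block of $\Sigma$.

In the sign model, given the types, $\|f\|^2$ has mean $n_0a(S)/n^2$ and variance at most $2\bar a_1a(S)/n^2=o(1/n)$. Thus $\sqrt n\|f\|^2\to\delta/15$ in probability. Theorem \ref{ThmPert}, applied to the active block, gives an eigenvalue that has the same position in this block as $\lambda_j$ and satisfies the expansion \eqref{EqBias}. It equals $\lambda_j(1+O_\P(n^{-1/2}))$, so it is $\hat\lambda_j$ with probability tending to one. Therefore
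\[
\sqrt n(\hat\lambda_j/\lambda_j-1)=\sqrt n\bar\eta_{jj}\pm\delta/15+o_\P(1).
\]
Since the law of $\eta_j$ does not depend on $n$, the limit is a normal law with non-zero mean. This contradicts (b).
\end{proof}

\section{Proofs of the upper bounds}\label{SecUpper}

In this section, $c$ always denotes a non-negative summable sequence. We put
\[
Y^c=\sum_{k\neq j}\sqrt{c_k}\,\eta_ku_k,\qquad Y=Y^a .
\]
Then $W(c,c')$ is the centered empirical mean of $Y^c\otimes Y^{c'}$, and $f$ is the empirical mean of $\eta_jY$. The $\eta_k$ are orthonormal in $L^2$. By Minkowski's inequality,
\begin{equation}\label{EqMink}
\E^{2/p}\|Y^c\|^p\leq C|c| .
\end{equation}

\subsection{An inequality for orthonormal systems}

The following lemma bounds a matrix variance in a Schatten norm of fixed order. This is what allows us to avoid logarithmic factors.

\begin{lemma}\label{LemCwikel}
Let $0<\vartheta<1$ and $q=(1+\theta)/\vartheta$. For every non-negative random variable $w\in L^q$,
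\[
\|\E\,w\,Y^c\otimes Y^c\|_q\leq C\|w\|_{L^q}\sup_{k\neq j}|k-j|^\vartheta c_k,
\]
where $C$ also depends on $\vartheta$.
\end{lemma}

\begin{proof}
We may assume that the supremum equals $1$. Enlarging the probability space, write $w=w^*(U)$ with $U$ uniform on $(0,1)$ and $w^*$ non-increasing. For $i\geq0$, let
\[
\pi_i=2^{-i(1+\theta)},\qquad A_i=\{\pi_{i+1}<U\leq\pi_i\},\qquad w_i=w^*(\pi_{i+1}).
\]
Then $w\leq w_i$ on $A_i$ and $w\geq w_i$ on $A_{i+1}$. The second inequality gives $\sum_iw_i^q\pi_i\leq C\E w^q$.

Define $\Phi\colon\HH\to L^2(\P)$ by $\Phi v=\sqrt w\langle Y^c,v\rangle$. By H\"older's inequality and \eqref{EqMink}, this is a Hilbert--Schmidt operator, and $\Phi^*\Phi=\E\,w\,Y^c\otimes Y^c$. For $m\geq0$, let $Q_m$ be the projection onto the span of the $u_k$ with $2^m\leq|k-j|<2^{m+1}$. Put $\Phi_{im}=\ind_{A_i}\Phi Q_m$. Orthonormality and the bound $\E\ind_{A_i}\eta_k^2\leq C\pi_i^{1-2/p}=C2^{-i}$ give, respectively,
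\[
\|\Phi_{im}\|_\infty^2\leq w_i2^{-m\vartheta},\qquad\|\Phi_{im}\|_2^2\leq Cw_i2^{-m\vartheta}2^{m-i}.
\]
With $l=m-i$ and $\vartheta q=1+\theta$, it follows that
\[
\|\Phi_{im}\|_{2q}^{2q}\leq\min\big(\|\Phi_{im}\|_\infty^{2q-2}\|\Phi_{im}\|_2^2,\|\Phi_{im}\|_2^{2q}\big)\leq Cw_i^q\pi_i\min\big(2^{-l\theta},2^{lq(1-\vartheta)}\big).
\]
For fixed $l\in\mathbb Z$, the operators $\Phi_{i,i+l}$ act on mutually orthogonal subspaces and have mutually orthogonal ranges. Hence
\[
\Big\|\sum_i\Phi_{i,i+l}\Big\|_{2q}^{2q}=\sum_i\|\Phi_{i,i+l}\|_{2q}^{2q}\leq C\E w^q\min\big(2^{-l\theta},2^{lq(1-\vartheta)}\big).
\]
The minimum decays geometrically in $|l|$. Summing over $l$ by the triangle inequality gives $\|\Phi^*\Phi\|_q=\|\Phi\|_{2q}^2\leq C\|w\|_{L^q}$.
\end{proof}

For $m\geq1$, put $B_m(c)=\sup_{k\neq j}\min(|k-j|,m)^\gamma\sqrt{c_k}$.

\begin{lemma}\label{LemPaley}
Let $p>4$. For every real random variable $\psi\in L^{p/3}\cap L^2$,
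\[
\|\E\,\psi Y^c\|\leq C\big(\|\psi\|_{L^{p/3}}+m^{-\gamma}\|\psi\|_{L^2}\big)B_m(c).
\]
\end{lemma}

\begin{proof}
Bessel's inequality gives $\|\E\,\psi Y^c\|\leq\|\psi\|_{L^2}\sup_k\sqrt{c_k}$. This settles the case $p\geq6$, and for $p<6$ it handles the coordinates with $|k-j|>m$. So let $p<6$ and let $c$ be supported on $|k-j|\leq m$. Apply Lemma \ref{LemCwikel} with $\vartheta=2\gamma$, so that $q=p/(6-p)$. By duality, $\langle Y^c,v\rangle^2$ has $L^{p/(2p-6)}$-norm at most $CB_m(c)^2$ for every unit vector $v$. Equivalently, $\|\langle Y^c,v\rangle\|_{L^{p/(p-3)}}\leq CB_m(c)$. The claim follows from H\"older's inequality.
\end{proof}

\subsection{Moment bounds}

\begin{proof}[Proof of Theorem \ref{ThmNorm}]
We use the noncommutative Rosenthal inequality \cite{JX,JZ}. For independent centered self-adjoint random matrices $A_i$, it states that
\begin{equation}\label{EqRos}
\E^{1/p}\Big\|\sum_iA_i\Big\|_p^p\leq C\Big\|\sum_i\E A_i^2\Big\|_{p/2}^{1/2}+C\Big(\sum_i\E\|A_i\|_p^p\Big)^{1/p},
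\end{equation}
with $C$ depending only on $p$. By monotone convergence, we may assume that $c$ and $c'$ have finite support.

Let first $c'=c$, and put $t=|c|n^{2/p}$. Let $A_i$ be the centered version of $Y_i^c\otimes Y_i^c\,\ind\{\|Y_i^c\|^2\leq t\}$. Then $0\leq\E A_i^2\leq\E\|Y^c\|^2Y^c\otimes Y^c$. Lemma \ref{LemCwikel} with $\vartheta=\theta$, $q=p/2$ and $w=\|Y^c\|^2$ gives $\|\E A_i^2\|_{p/2}\leq C|c|\omega(c)$. By \eqref{EqMink}, $\E\|A_i\|_p^p\leq Ct^{p/2}|c|^{p/2}=Ct^p/n$. So the right-hand side of \eqref{EqRos} is at most $C\sqrt{n|c|\omega(c)}+Ct$.

With $\xi_i=\|Y_i^c\|^2\ind\{\|Y_i^c\|^2>t\}$, we have
\[
\Big\|nW(c,c)-\sum_iA_i\Big\|_\infty\leq\sum_i\xi_i+n\E\xi_1,\qquad n\E\xi_1\leq Cn|c|^{p/2}t^{1-p/2}=Ct .
\]
Rosenthal's inequality for non-negative variables gives
\[
\Big\|\sum_i\xi_i\Big\|_{L^{p/2}}\leq C\big(n\E\xi_1+n^{2/p}\|\xi_1\|_{L^{p/2}}\big)\leq Ct .
\]
Since $t/n=|c|/N$, the theorem follows for $c'=c$.

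For general non-zero $c,c'$, let $c''=c/|c|+c'/|c'|$. Then $W(c,c')/\sqrt{|c||c'|}$ is obtained from $W(c'',c'')$ by multiplying on both sides by diagonal contractions. It remains to insert $|c''|=2$ and $\omega(c'')\leq\omega(c)/|c|+\omega(c')/|c'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropMom}]
For i.i.d.\ centered random variables $\xi_i$ in a Hilbert space, symmetrisation and the Khintchine--Kahane inequality \cite{LT} give $\E\|\sum_i\xi_i\|^{p/2}\leq C\E(\sum_i\|\xi_i\|^2)^{p/4}$. Hence
\[
\E^{2/p}\Big\|\frac1n\sum_{i=1}^n\xi_i\Big\|^{p/2}\leq C\nu\,\E^{2/p}\|\xi_1\|^{p/2}.
\]
Together with \eqref{EqMink} and the Cauchy--Schwarz inequality, this proves the first four bounds. It also bounds the $L^{p/2}$-norm of $\|K\|_2$ by $C\nu\rr$, which gives the fifth bound for $p\leq4$. For $p>4$, apply Theorem \ref{ThmNorm} to the restrictions of $a$ to the two sides. The sixth bound follows from \eqref{EqKappa} and $h\nu\leq\sqrt{h\rr}\,\nu\leq\rho$. The last assertion follows from Markov's inequality and Theorem \ref{ThmPert}.
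\end{proof}

\subsection{The second order term}

Let $p>4$ and $\rho^2\leq1/2$. We abbreviate $\alpha=\rr/n$, $m=m_*$ and $B=B_{m_*}$. Then
\begin{equation}\label{EqAlpha}
\beta=\alpha B(b^2),\qquad\alpha N^\theta=\rr/N\leq\rho,\qquad\alpha N^{\theta-1}=\rr/N^2 .
\end{equation}
Define
\[
w=\eta_j^2+\frac{\|Y\|^2}{|a|}+\frac{\|Y^{b^2}\|^2}{s^2},\qquad\tilde w=w\ind\{w\leq m^\theta\},\qquad\xi=\eta_j\ind\{w\leq m^\theta\},
\]
and let $\tilde f$ be the centered empirical mean of $\xi Y$. Since $\E w^{p/2}\leq C$ and $\theta p/2=1+\theta$,
\begin{equation}\label{EqW}
\E(w-\tilde w)^2\leq Cm^{\theta-1},\qquad\E\tilde w^q\leq Cm^{(q\theta-1-\theta)_+}\quad(q\geq1).
\end{equation}

\begin{lemma}\label{LemSecond}
We have $\E\|f-\tilde f\|^2\leq C\alpha m^{\theta-1}$. Moreover, for $c\in\{a,b^2\}$,
\[
\E^{1/2}\|W(c,a)J\tilde f\|^2\leq C\alpha B(c)+C\sqrt{|c|/n}\,\big(\sqrt\alpha B(a)+\alpha N^{(3\theta-1)_+/2}\big).
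\]
\end{lemma}

\begin{proof}
The first claim follows from $\|(\eta_j-\xi)Y\|^2\leq\rr(w-\tilde w)^2$ and \eqref{EqW}. For the second, write
\[
W(c,a)J\tilde f=\frac1{n^2}\sum_{i,l=1}^nM_iJv_l,\qquad M_i=Y_i^c\otimes Y_i-\E\,Y^c\otimes Y,\qquad v_l=\xi_lY_l-\E\,\xi Y .
\]

We begin with the terms $i=l$. Their mean is determined by
\[
\E M_1Jv_1=\E\,\xi\langle Y,JY\rangle Y^c-(\E\,Y^c\otimes Y)J\,\E\,\xi Y .
\]
Here $|\xi\langle Y,JY\rangle|\leq\rr\tilde w^{3/2}$, and $\E\tilde w^3\leq Cm^{2\gamma}$ by \eqref{EqW}. So the first term has norm at most $C\rr B(c)$ by Lemma \ref{LemPaley}. The same bound holds for the second term, since $\|\E\,Y^c\otimes Y\|_\infty\leq B(c)\sqrt{\rr}$ and $\|\E\,\xi Y\|\leq\sqrt{\rr}$. Next, $\|M_1Jv_1\|\leq\sqrt{|c|}\,\rr(w+1)(\tilde w+1)$. By \eqref{EqW} and $m\leq N$,
\[
\E\|M_1Jv_1\|^2\leq C|c|\rr^2N^{(3\theta-1)_+}.
\]
The terms $i=l$ therefore contribute at most $C\alpha B(c)+C\sqrt{|c|/n}\,\alpha N^{(3\theta-1)_+/2}$.

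A term with $i\neq l$ is centered in each of its two observations. It is thus orthogonal to all other such terms, except the one with $i$ and $l$ interchanged. With $V(w)=\E\,w\,Y\otimes Y$, we get
\[
\E\Big\|\frac1{n^2}\sum_{i\neq l}M_iJv_l\Big\|^2\leq\frac2{n^2}\E\|Y_1^c\|^2\xi_2^2\langle Y_1,JY_2\rangle^2\leq\frac{2|c|}{n^2}\tr\big(V(w)JV(\tilde w)J\big).
\]
It remains to bound the trace by $C\rr B(a)^2$. It is at most
\[
\|V(\tilde w)\|_2^2+\tr(V(w-\tilde w))\,\|V(\tilde w)\|_\infty .
\]
By H\"older's inequality and \eqref{EqW}, $\|\tilde w\eta_k\|_{L^{p/3}}\leq C$ and $\|\tilde w\eta_k\|_{L^2}\leq C\|\tilde w\|_{L^{2+2\theta}}\leq Cm^\gamma$. Lemma \ref{LemPaley} then gives
\[
\|V(\tilde w)\|_2^2=\sum_{k\neq j}a_k\|\E\,\tilde w\eta_kY\|^2\leq C\rr B(a)^2 .
\]
Further, $\tr V(w-\tilde w)\leq C\rr m^{\theta-1}$ by \eqref{EqW}. To bound $\|V(\tilde w)\|_\infty$, use Lemma \ref{LemCwikel} with $\vartheta=\theta$ on the coordinates with $|k-j|\leq m$, and use $\tilde w\leq m^\theta$ on the others. This gives $\|V(\tilde w)\|_\infty\leq C\max_{l\leq m}l^\theta\bar a_l$. Since $m^{\theta-1}l^\theta\leq l^{2\gamma}$ for $l\leq m$, the claim follows.
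\end{proof}

\begin{lemma}\label{LemRem}
If $p>4$ and $\rho\to0$, then $\|\RR\|=o_\P(s/\sqrt n)+O_\P(\beta)$.
\end{lemma}

\begin{proof}
We work on the event $\{\Delta\leq1/2\}$, whose probability tends to one. Put
\[
\Lambda=\alpha(1+B(a))+\sqrt{\rr}/N .
\]
We first show that
\begin{equation}\label{EqThree}
\|f-\tilde f\|+\|KJ\tilde f\|=O_\P(\Lambda),\qquad\|DKJ\tilde f\|=o_\P(s/\sqrt n)+O_\P(\beta).
\end{equation}
If $m=\lfloor N\rfloor$, then $\alpha m^{\theta-1}\leq2\rr/N^2$ by \eqref{EqAlpha}. Otherwise $\alpha(m+1)^\theta\bar a_{m+1}>1$ by the definition of $m_*$, and so
\[
\alpha m^{\theta-1}\leq2\alpha^2m^{2\theta-1}\bar a_m\leq2\alpha^2B(a)^2 .
\]
Also, $\alpha^{3/2}N^{(3\theta-1)_+/2}\leq\alpha+\sqrt{\rr}/N$ by \eqref{EqAlpha}. Lemma \ref{LemSecond} with $c=a$ now gives the first part of \eqref{EqThree}. Next, recall that $2\gamma<\theta$ and that $\alpha l^\theta\bar a_l\leq1$ for $l\leq m$. Hence
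\[
\alpha B(a)^2=\max_{l\leq m}\,(\alpha l^\theta\bar a_l)^{2\gamma/\theta}(\alpha\bar a_l)^{1-2\gamma/\theta}\leq(2\rho^2)^{1-2\gamma/\theta}\to0 .
\]
Since $\alpha N^{(3\theta-1)_+/2}\leq\alpha N^\theta\to0$, the second part follows from Lemma \ref{LemSecond} with $c=b^2$.

By \eqref{EqRes} and \eqref{EqThree}, the vectors
\[
y=Gf-J\tilde f=G(f-\tilde f)+GKJ\tilde f\qquad\text{and}\qquad(G-J)f=y-J(f-\tilde f)
\]
have norm $O_\P(\Lambda)$. We also have $(G-J)f=JKJ\tilde f+JKy$. For any projection $Q$ onto a set of coordinates, $\RR=D(G-J)f$ therefore satisfies
\[
\|\RR\|\leq\|(I-Q)D\|_\infty\|(G-J)f\|+\|DKJ\tilde f\|+\|QDK\|_\infty\|y\| .
\]
It thus suffices to find, for each $n$, a deterministic $Q$ such that
\begin{equation}\label{EqGoal}
\Lambda\big(\|(I-Q)D\|_\infty+\E\|QDK\|_\infty\big)\leq C\beta+C\rho s/\sqrt n .
\end{equation}
If $\alpha(1+B(a))\leq3\sqrt{\rr}/N$, take $Q=I$. Then \eqref{EqGoal} follows from $\E\|DK\|_2\leq Cs\sqrt\alpha$. So assume that $\alpha(1+B(a))>3\sqrt{\rr}/N$, which implies $\Lambda\leq2\alpha(1+B(a))$. Let $l\leq m$ be the smallest index with $B(a)=l^\gamma\sqrt{\bar a_l}$.

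\medskip\noindent\emph{Case 1: $\bar a_l<2$.}
If $p\leq6$, then $\alpha(1+B(a))\leq3\alpha N^{\theta-1/2}=3\rr N^{-3/2}\leq3\sqrt{\rr}/N$, which we have excluded. Hence $p>6$, $l=1$ and $\Lambda\leq C\alpha$. Take $Q=I$. Splitting the suprema at $|k-j|=N$ and using \eqref{EqElem}, we get
\[
\omega(a)\leq N^\theta\bar a_1+N^{\theta-1}\rr\leq3N^\theta,\qquad\omega(b^2)\leq N^\theta\bar b_1^2+N^{\theta-1}s^2 .
\]
Theorem \ref{ThmNorm} and \eqref{EqAlpha} give $\E\|DK\|_\infty\leq C(\bar b_1+s/\sqrt N)$. Since $\alpha\bar b_1=\beta$ and $\alpha/\sqrt N\leq\rho/\sqrt n$, this proves \eqref{EqGoal}.

\medskip\noindent\emph{Case 2: $\bar a_l\geq2$.}
Now $\Lambda\leq C\alpha l^\gamma\sqrt{\bar a_l}$. Let $Q$ project onto the coordinates with $0<|k-j|<l$. By \eqref{EqElem}, $\|(I-Q)D\|_\infty^2\leq1+\bar a_l$ and $\bar a_l\leq\sqrt2\,\bar b_l$. Hence
\[
\Lambda\|(I-Q)D\|_\infty\leq C\alpha l^\gamma\bar b_l\leq C\beta .
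\]
If $l=1$, then $Q=0$ and we are done. Otherwise $p<6$ and $2\gamma=2\theta-1$. Since $\alpha l^\theta\bar a_l\leq1$, we have $\Lambda^2\leq C\alpha l^{\theta-1}$. Moreover, $QDK=W(c,a)$ with $c_k=b_k^2\ind\{|k-j|<l\}$. From $c_k\leq B(b^2)^2|k-j|^{1-2\theta}$ we obtain
\[
\omega(c)\leq B(b^2)^2l^{1-\theta},\qquad|c|\leq\min\big(CB(b^2)^2l^{2-2\theta},s^2\big).
\]
For $i\geq l$, \eqref{EqElem} gives $i^\theta\bar a_i\leq\rr l^{\theta-1}$. For $i\leq l$, the choice of $l$ gives $i^\theta\bar a_i=i^{1-\theta}i^{2\gamma}\bar a_i\leq l^\theta\bar a_l$. Thus $\omega(a)\leq\rr l^{\theta-1}$, and Theorem \ref{ThmNorm} yields
\[
\Lambda\,\E\|QDK\|_\infty\leq C\sqrt{\alpha l^{\theta-1}}\Big(B(b^2)\sqrt{\alpha l^{1-\theta}}+\frac{s\sqrt{\rr}}N\Big)\leq C\beta+C\rho\frac s{\sqrt n}.
\]
This proves \eqref{EqGoal}.
\end{proof}

\subsection{Proofs of the sufficiency statements from Section \ref{SecApp}}

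Suppose that $\rho\to0$. By Proposition \ref{PropMom}, $\Delta=o_\P(1)$. Theorem \ref{ThmPert} then gives assertion (b) and the last statement of Theorem \ref{ThmCons}.

For Theorem \ref{ThmRate}, the bound on $\|L\|$ and \eqref{EqRateEV} follow from Proposition \ref{PropMom} and \eqref{EqEV}. On $\{\Delta\leq1/2\}$, inequality \eqref{EqVec} gives
\[
\|\hat u_j-u_j-L\|\leq3\|\RR\|+4\Delta\|L\| .
\]
For $p\leq4$, we have $\|\RR\|\leq2\|DK\|_2\|f\|=O_\P(\nu^2s\rr)=o_\P(\nu s)$. For $p>4$, we use Lemma \ref{LemRem}. This proves \eqref{EqRateVec}, and the sufficiency in (i)--(iii) follows.

Finally, let $p>4$ and $\rr=o(\sqrt n)$. Then $\rho\to0$, and \eqref{EqRateEV} gives $\sqrt n(\hat\lambda_j/\lambda_j-1)=\sqrt n\bar\eta_{jj}+o_\P(1)$. Assertion (b) of Theorem \ref{ThmCLT} follows from Lyapunov's central limit theorem. \qed

\end{document}
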